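\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}

\title{Tight Thresholds for Cuckoo Hashing and XORSAT\\ with Non-Uniform, Dependent Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In offline cuckoo hashing, each of $n$ keys draws a set $A$ out of $m$ buckets and must be stored in one of them. Tight thresholds are known for uniformly random $k$-sets and for some structured variants. We give one formula for all distributions of $A$ such that $3\le k\le |A|=O(1)$, each bucket is chosen with probability $O(1/m)$, and each pair of buckets with probability $o(m^{-1-1/k})$. The threshold for $n/m$ is
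\[
\inf_{q\in[0,1]^m}\ \frac{\frac1m\sum_v \bigl(q_v+(1-q_v)\ln(1-q_v)\bigr)}{\E\prod_{v\in A}q_v}.
\]
The bound on pair probabilities is best possible, and the result extends to buckets of any fixed capacity. If pair probabilities are $o(m^{-3/2})$ and repeated equations are discarded, the same number is the threshold of the corresponding XORSAT problem. For $k$-sets that use all buckets equally often, the formula returns the thresholds of fully random hashing. In particular, the choices of a key need only be pairwise independent.
\end{abstract}

\section{Introduction}

A cuckoo hash table has a set $V$ of $m$ buckets, each with room for $\ell$ keys. Each of $n$ keys independently draws a set $A\subseteq V$ from a distribution $\mu$, which we call the \emph{scheme}, and must be placed in a bucket of this set. For $\ell=1$ and uniformly random sets of size $k\ge3$, Dietzfelbinger, Goerdt, Mitzenmacher, Montanari, Pagh and Rink~\cite{DGMMPR} proved that placements cease to exist at the satisfiability threshold $c_{k,2}$ of random $k$-XORSAT. The threshold was found independently in~\cite{FP,FM}. These proofs depend on the symmetry of the uniform distribution. In this paper we find the threshold without any symmetry: buckets may be chosen with different probabilities, and the choices of a key may depend on each other.

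Define $\psi:[0,1]\to[0,\ell]$ by $\psi(1)=\ell$ and
\[
\psi\bigl(\Pr[\Po(\beta)\ge \ell]\bigr)=\ell\,\Pr[\Po(\beta)\ge \ell+1]\qquad(\beta\ge0),
\]
where $\Po(\beta)$ is a Poisson variable. For $\ell=1$ this is $\psi(q)=q+(1-q)\ln(1-q)$. Let
\begin{equation}\label{eq:c}
c_\ell(\mu)=\inf_{q\in[0,1]^V}\ \frac{\frac1m\sum_{v\in V}\psi(q_v)}{\E\prod_{v\in A}q_v},
\end{equation}
taken over those $q$ for which the denominator is positive. Suppose that $2\le k\le|A|=O(1)$ with $(k,\ell)\neq(2,1)$, and that each bucket is chosen with probability $O(1/m)$. We show that $c_\ell(\mu)$ is the threshold whenever each pair of buckets is chosen with probability $o(m^{-1-1/(k\ell)})$. Below it, \emph{all} keys can be placed with high probability. The statement is false with $O(\cdot)$ in place of $o(\cdot)$. We also show that $c_1(\mu)$ is the threshold for linear independence over every field, provided that pair probabilities are $o(m^{-3/2})$ and repeated rows are discarded.

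Earlier extensions of~\cite{DGMMPR} treat particular families of schemes. For uniform choices and $\ell>1$, the thresholds were found in~\cite{CSW,FR} for $k=2$ and in~\cite{GW,FKP,Lelarge} for larger $k$. Local weak convergence gives the number of placeable keys up to $o(m)$ in models with given degree distributions~\cite{BLS,Lelarge,LLM}. Walzer used this method for overlapping blocks~\cite{WalzerBlocks} and for spatial coupling~\cite{WalzerCoupling}. The closest result to ours concerns double hashing, where $A$ is a random arithmetic progression. Leconte~\cite{Leconte} showed that it reaches the fully random threshold up to $o(m)$ keys, and Mitzenmacher, Panagiotou and Walzer~\cite{MPW} removed the error term. This is a special case of our Corollary~\ref{cor:balanced}. On the algebraic side, the XORSAT threshold~\cite{DM,DGMMPR,PS} has been extended to other fields~\cite{ACGM} and to matrices with given degree distributions~\cite{CEGHR,CGHLMR}. In those models the nonzero positions are still uniformly random, given the degrees.

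Several tools are adapted from other work. The functional behind~\eqref{eq:c} is a version of the potential function of coding theory~\cite{YJNP}. We bound it by working at a maximizer, in the spirit of~\cite{Mourrat}. We compare ranks with matchings by pinning random variables, an idea from~\cite{Montanari,ACGM,CEGHR}. To pass from almost all keys to all keys, we confine a large obstruction to a ``container'' determined by a small sample, an idea that goes back to~\cite{KW}.

Section~\ref{sec:background} collects standard facts. Section~\ref{sec:main} states three propositions and derives the thresholds from them. Section~\ref{sec:balanced} evaluates the formula and shows that the pair conditions are sharp. The propositions are proved in the appendices.

\section{Technical background on placements}\label{sec:background}

We view a collection $H$ of keys as a hypergraph on $V$, in which key $x$ has the set $A_x$. Several keys may have the same set. Let $H[U]$ consist of the keys with $A_x\subseteq U$. The \emph{deficiency} $\df(H)$ is the least number of keys that a placement must leave out. By Hall's theorem,
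\begin{equation}\label{eq:hall}
\df(H)=\max_{U\subseteq V}\bigl(|H[U]|-\ell|U|\bigr).
\end{equation}
The placeable sets of keys are the independent sets of a matroid, the \emph{placement matroid}, and $\df$ is its nullity.

In the \emph{linear setting}, $\ell=1$ and each key carries a row vector in $\F^V$ with support $A_x$, where $\F$ is any field. The rows are drawn from a distribution on finitely many vectors. They define the \emph{linear matroid}, with nullity $\nul(H)=|H|-\rank(H)$. A nonzero minor has a nonzero term in its Leibniz expansion, so $\nul(H)\ge\df(H)$. This is the link used in~\cite{DGMMPR}.

A \emph{circuit} of a matroid is a minimal dependent set. Adding an element raises the nullity by $0$ or $1$, and this increment can only grow when more elements are present. We refer to the latter property as \emph{supermodularity}.

It is convenient to let the number of keys be random. An \emph{intensity} $\lambda$ gives a nonnegative weight to each set $e\subseteq V$, or to each vector in the linear setting. The hypergraph $H_\lambda$ has $\Po(\lambda(e))$ keys of each type $e$, independently. For $u\ne v$ let $w(u,v)$ be the total weight of the types containing both $u$ and $v$. Put $w(v,v)=0$ and $w(v,S)=\sum_{u\in S}w(u,v)$. For $D\ge1$, we call $\lambda$ \emph{$(D,\delta)$-bounded} if
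\[
\sum_{e\ni v}\lambda(e)\le D\qquad\text{and}\qquad w(u,v)\le\delta\qquad\text{for all }u,v.
\]
A scheme $\mu$ is called $(D,\delta)$-bounded if the intensity $m\mu$ is. This means that $\Pr[v\in A]\le D/m$ and $\Pr[u,v\in A]\le\delta/m$ for $u\neq v$. Uniform $k$-sets have $D=k$ and $\delta=O(1/m)$.

Since $n$ is a median of $\Po(n)$, the expectation of a nonnegative monotone function of $n$ keys is at most twice its expectation in $H_{n\mu}$. We also use the Harris inequality and the Mecke formula~\cite{LP}. The latter says that the expected sum of $f(x_1,\dots,x_t,H_\lambda-\{x_1,\dots,x_t\})$ over tuples of distinct keys equals
\[
\sum_{e_1,\dots,e_t}\lambda(e_1)\cdots\lambda(e_t)\,\E f(e_1,\dots,e_t,H_\lambda).
\]

\begin{fact}[\cite{LP,Wu}]\label{fact:conc}
If $\lambda$ has total weight at most $\Lambda$, and adding a key changes $f=f(H_\lambda)$ by at most $1$, then $\Var f\le\Lambda$ and $\Pr[|f-\E f|\ge y]\le2\exp\bigl(-y^2/(2\Lambda+2y)\bigr)$.
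\end{fact}

\begin{fact}[{\cite[Theorem 1]{BLS}, extending~\cite{EL}}]\label{fact:local}
If a sequence of finite graphs has a local weak limit, then the size of a maximum matching divided by the number of vertices converges, and its limit depends only on the local weak limit.
\end{fact}

Finally, if $q=\Pr[\Po(\beta)\ge\ell]$, differentiation gives $\psi'(q)=\beta\ge q$. Thus $\psi$ is strictly convex, $\psi(q)\ge q^2/2$, $\psi'(0)=0$, and $\psi'(q)\to\infty$ as $q\to1$. Moreover,
\begin{equation}\label{eq:legendre}
\E(\Po(\beta)-\ell)^+=\max_{0\le q\le1}\bigl(q\beta-\psi(q)\bigr),
\end{equation}
and the unique maximizer is $q=\Pr[\Po(\beta)\ge\ell]$.

\section{Thresholds for cuckoo hashing and XORSAT}\label{sec:main}

From now on all sets have size at most $K$. The numbers $k,K,\ell,D$ and $\eta\in(0,1)$ are fixed. Constants such as $C,\gamma>0$ depend only on them, and in particular not on $m$, $\delta$ or $\F$. For $q\in[0,1]^V$ put
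\[
\Phi_\lambda(q)=\sum_e\lambda(e)\prod_{v\in e}q_v-\sum_v\psi(q_v).
\]
Then $c_\ell(\mu)$ is the largest $c$ such that $\Phi_{cm\mu}\le0$ everywhere. If $\mu$ is $(D,\delta)$-bounded and its sets have size at least $2$, then $1/D\le c_\ell(\mu)\le\ell$. The upper bound comes from $q\equiv1$, and the lower bound from $\prod_{v\in A}q_v\le\frac12\sum_{v\in A}q_v^2$.

The first two propositions determine the deficiency and the rank at every load, up to a small linear error. They allow nonempty sets of any size up to $K$.

\begin{proposition}\label{prop:formula}
\textup{(a)} Every intensity satisfies $\E\df(H_\lambda)\ge\max\Phi_\lambda$.

\textup{(b)} For each $\ve>0$ there is a $\delta>0$ such that every $(D,\delta)$-bounded intensity on any number $m$ of buckets satisfies $\E\df(H_\lambda)\le\max\Phi_\lambda+\ve m$.
\end{proposition}

\begin{proposition}\label{prop:rank}
In the linear setting, every $(D,\delta)$-bounded intensity satisfies
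\[
\E\bigl[\nul(H_\lambda)-\df(H_\lambda)\bigr]\le C\delta^{1/(3K+1)}m.
\]
\end{proposition}

The third proposition gives much sharper bounds when there is some slack.

\begin{proposition}\label{prop:exact}
Let $\ell(k-1)\ge2$. Let $\lambda$ be $(D,\delta)$-bounded, with set sizes in $[k,K]$ and $\Phi_\lambda\le0$, and let $H=H_{(1-\eta)\lambda}$.

\textup{(a)} We have $\E\df(H)\le Cm\delta^{k\ell}$.

\textup{(b)} In the linear setting, the probability that the linear matroid of $H$ has a circuit with three or more keys is at most $Cm\delta^2$.
\end{proposition}

The proofs are in Appendices~\ref{app:formula}, \ref{app:rank} and~\ref{app:exact}. We can now prove the main theorem.

\begin{theorem}\label{thm:cuckoo}
Let $\ell(k-1)\ge2$, and let $\mu$ be a $(D,\delta)$-bounded scheme with set sizes in $[k,K]$.
\begin{itemize}
\item[\textup{(a)}] If $n\ge(1+\eta)c_\ell(\mu)m$, then with probability at least $1-Ce^{-\gamma/\delta}$ every placement leaves out at least $\gamma/\delta$ keys.
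\item[\textup{(b)}] If $n\le(1-\eta)c_\ell(\mu)m$, then the expected deficiency is at most $Cm\delta^{k\ell}$. Hence all keys can be placed with probability at least $1-Cm\delta^{k\ell}$.
\end{itemize}
In particular, $c_\ell(\mu)$ is the threshold for cuckoo hashing whenever $\delta=o(m^{-1/(k\ell)})$.
\end{theorem}

\begin{proof}
Write $c=c_\ell(\mu)$. By Section~\ref{sec:background} we may work with a Poisson number of keys. The intensities below are at most $2\ell m\mu$, so they are $(D,\delta)$-bounded once $D$ and $\delta$ are multiplied by $2\ell$. Part~(b) is Proposition~\ref{prop:exact}(a) for $\lambda=cm\mu$.

For part~(a), we find a set of buckets whose deficiency is proportional to its size. Let $\lambda=(1+\eta/2)cm\mu$ and $\kappa=(1+\eta)/(1+\eta/2)>1$. It suffices to consider $H=H_{\kappa\lambda}$. Let $q$ maximize $\Phi_\lambda$. The maximum is positive, so $\Psi=\sum_v\psi(q_v)>0$. Put
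\[
\beta_v=\sum_{e\ni v}\lambda(e)\prod_{u\in e-v}q_u.
\]
As a function of $q_v$, $\Phi_\lambda$ is $q_v\beta_v-\psi(q_v)$ plus a constant. Hence $q_v=\Pr[\Po(\beta_v)\ge\ell]$. By H\"older's inequality and $\ell(k-1)\ge2$,
\[
q_v\le\beta_v^\ell\le D^{\ell-1}\sum_{e\ni v}\lambda(e)\prod_{u\in e-v}q_u^\ell\le D^{\ell-1}\sum_{e\ni v}\lambda(e)\sum_{u\in e}q_u^2 .
\]
Summing over $v$ gives $\sum_vq_v\le KD^\ell\sum_uq_u^2\le2KD^\ell\Psi$.

Let $U=\{v:\beta_v\ge\tau\}$ for a small constant $\tau>0$. Setting $q$ to zero outside $U$ lowers the first sum in $\Phi_\lambda$ by at most $\sum_{v\notin U}q_v\beta_v\le2\tau KD^\ell\Psi$. Before the change this sum exceeded $\Psi$. So Proposition~\ref{prop:formula}(a) yields
\[
\E\df(H[U])\ge\kappa(1-2\tau KD^\ell)\Psi-\Psi\ge(\kappa-1)\Psi/2 .
\]
In particular $U$ is not empty. Since $q_v\ge\Pr[\Po(\tau)\ge\ell]$ on $U$, the right side is at least $a|U|$ for a constant $a>0$. The expected number of keys in $H[U]$ is at most $\min(D|U|,\delta|U|^2)$, so $|U|\ge a/\delta$. By Fact~\ref{fact:conc}, $\df(H)\ge\df(H[U])\ge a|U|/2$ except with probability $2e^{-\Omega(|U|)}$.
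\end{proof}

\begin{theorem}\label{thm:xorsat}
Let $k\ge3$, and let $\mu$ be as in Theorem~\ref{thm:cuckoo}. Over any field, draw $n$ independent rows from a distribution on finitely many vectors whose support has law $\mu$.
\begin{itemize}
\item[\textup{(a)}] If $n\ge(1+\eta)c_1(\mu)m$, then with probability at least $1-Ce^{-\gamma/\delta}$ the rank is at most $n-\gamma/\delta$.
\item[\textup{(b)}] If $n\le(1-\eta)c_1(\mu)m$, then with probability at least $1-Cm\delta^2$ the rows become linearly independent when multiples of earlier rows are discarded.
\end{itemize}
In particular, consider the XORSAT formula with one equation for each distinct set drawn, and with uniformly random right-hand sides. If $\delta=o(m^{-1/2})$, its satisfiability threshold is $c_1(\mu)$.
\end{theorem}

\begin{proof}
Part~(a) follows from Theorem~\ref{thm:cuckoo}(a) and $\nul\ge\df$. Part~(b) follows from Proposition~\ref{prop:exact}(b), because a circuit of size two is a pair of proportional rows. This gives satisfiability below the threshold.

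Above it, we may assume $n=\lceil(1+\eta)c_1(\mu)m\rceil$. The expected number of repeated sets is at most $n^2\delta/m=o(1/\delta)$. So with high probability the nullity $d$ of the remaining rows over $\F_2$ still tends to infinity. Given the rows, the formula is satisfiable with probability $2^{-d}$.
\end{proof}

For uniform $k$-sets with $k\ge3$ there are no repetitions with high probability, so the two theorems contain the equality of thresholds proved in~\cite{DGMMPR}.

\section{Balanced and unbalanced choices}\label{sec:balanced}

Call a scheme on $k$-sets \emph{balanced} if $\Pr[v\in A]=k/m$ for every $v$. In the notation of~\cite{DGMMPR}, the fully random threshold for capacity $\ell$ is
\[
c_{k,\ell+1}=\frac{\beta}{k\Pr[\Po(\beta)\ge\ell]^{k-1}},\qquad\text{where}\qquad
\frac{\beta\Pr[\Po(\beta)\ge\ell]}{\Pr[\Po(\beta)\ge\ell+1]}=k\ell .
\]
The solution $\beta$ is unique, since the last fraction is the mean of $\Po(\beta)$ conditioned on exceeding $\ell$.

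\begin{corollary}\label{cor:balanced}
Let $\ell(k-1)\ge2$. Every balanced scheme has $c_\ell(\mu)=c_{k,\ell+1}$. It therefore has the fully random threshold if each pair of buckets is chosen with probability $o(m^{-1-1/(k\ell)})$.
\end{corollary}

\begin{proof}
By the inequality of arithmetic and geometric means, $\E\prod_{v\in A}q_v\le\frac1m\sum_vq_v^k$, with equality for constant $q$. Hence $c_\ell(\mu)=\inf_{0<x\le1}\psi(x)/x^k$. This ratio tends to infinity as $x\to0$, because $\psi(x)=\Theta(x^{1+1/\ell})$, and it is increasing near $1$. So the infimum is attained where $x\psi'(x)=k\psi(x)$. Substituting $x=\Pr[\Po(\beta)\ge\ell]$ gives the equations above.
\end{proof}

For example, it suffices to choose one uniform bucket in each of $k$ equal subtables, with the $k$ choices pairwise independent. The formula is also explicit for many unbalanced schemes. If a key makes independent uniform choices in subtables of sizes $\alpha_1m,\dots,\alpha_km$, convexity lets us take $q$ constant on each subtable, and
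\[
c_\ell(\mu)=\inf_{x\in(0,1]^k}\frac{\alpha_1\psi(x_1)+\dots+\alpha_k\psi(x_k)}{x_1\cdots x_k}.
\]

We now show that the pair condition in Theorem~\ref{thm:cuckoo} is sharp. Consider double hashing with short steps: $A=\{x,x+y,\dots,x+(k-1)y\}\subseteq\mathbb Z_m$, where $x\in\mathbb Z_m$ and $y\in\{1,\dots,b\}$ are uniform and independent, and $b\le m/k$.

\begin{corollary}\label{cor:sharp}
Let $\ell(k-1)\ge2$ and $n/m\to c\in(0,c_{k,\ell+1})$. Double hashing with short steps has expected deficiency $\Theta(mb^{-k\ell})$. It places all keys with high probability if and only if $b/m^{1/(k\ell)}\to\infty$.
\end{corollary}

\begin{proof}
The scheme is balanced. Two buckets and their positions in the progression determine $(x,y)$, so we may take $\delta=k^2/b$. Theorem~\ref{thm:cuckoo} gives the upper bound and sufficiency.

Conversely, each of the $bm$ pairs $(x,y)$ is drawn by more than $k\ell$ keys with probability $\Theta(b^{-k\ell-1})$, and one of these keys must then be left out. This gives the lower bound. These events are pairwise negatively correlated. So if $b=O(m^{1/(k\ell)})$ along a subsequence, the second moment method shows that one of them occurs with probability bounded away from zero.
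\end{proof}

For $k=2$ this obstruction is the one that limits the fingerprint length of cuckoo filters~\cite{FAKM}.

The exponent $1/2$ in Theorem~\ref{thm:xorsat} is sharp for $k=3$. Let the buckets be the edges of a complete graph, and let $A$ be a uniformly random triangle, as in~\cite{LM}. Then $\delta=\Theta(m^{-1/2})$. At every positive load, the number of $4$-cliques with all four triangles drawn is asymptotically Poisson with positive mean, and each of them gives a dependency over $\F_2$.

\section{Conclusion}

Formula~\eqref{eq:c} gives the cuckoo hashing threshold for non-uniform and dependent choices under a sharp bound on pair probabilities, and the equality with the XORSAT threshold persists in this setting. Some cases are not settled. If $\ell=1$ and some keys have only two choices, we obtain the deficiency and the rank only up to $o(m)$. We do not treat buckets chosen with probability much larger than $1/m$, nor schemes such as overlapping blocks, in which $\delta$ is not small.

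\appendix

\section{Proof of the formula for the deficiency}\label{app:formula}

We prove Proposition~\ref{prop:formula} by eliminating buckets one at a time. Keys with the empty set are allowed in intermediate steps, and each adds $1$ to the deficiency.

Fix a bucket $v$. Let $H_0$ consist of the keys that avoid $v$. Let $L$ consist of the other keys, with $v$ deleted from their sets. Splitting~\eqref{eq:hall} according to whether $v\in U$ gives
\begin{equation}\label{eq:elim}
\df(H)=\df(H_0)+(X-\ell)^+,\qquad X=\df(H_0+L)-\df(H_0).
\end{equation}
For $s\in[0,1]$, let $\lambda_s$ be the intensity on $V-v$ obtained by replacing each $e\ni v$ with $e-v$ and multiplying its weight by $s$. If we do this for every bucket $v$, with $s=q_v$, only empty sets remain. Their total weight is $\sum_e\lambda(e)\prod_{v\in e}q_v$.

\subsection{The lower bound}

By the last remark, part~(a) follows by iterating the inequality
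\begin{equation}\label{eq:lowerstep}
\E\df(H_\lambda)\ge\E\df(H_{\lambda_q})-\psi(q)\qquad(0\le q\le1).
\end{equation}
To prove it, give the keys of $L$ independent uniform arrival times in $[0,1]$, and let $L_s$ be those present at time $s$. Then $H_0+L_s$ is distributed as $H_{\lambda_s}$. The process $X_s=\df(H_0+L_s)-\df(H_0)$ has unit jumps. Its jump rate $\rho_s$ is the total weight of the sets $e\ni v$ for which adding $e-v$ would raise the deficiency. By supermodularity, both $X_s$ and $\rho_s$ are increasing functions of $(H_0,L_s)$. In particular $b(s)=\E X_s$ is convex, since $b'(s)=\E\rho_s$.

Let $f(s,x)=\E\bigl(x+\Po(b(1)-b(s))-\ell\bigr)^+$. The difference $\Delta f(s,x)=f(s,x+1)-f(s,x)$ is increasing in $x$, and $\partial_sf=-b'(s)\Delta f$. By the Harris inequality,
\[
\frac{d}{ds}\E f(s,X_s)=\E\bigl[(\rho_s-\E\rho_s)\,\Delta f(s,X_s)\bigr]\ge0 .
\]
Comparing $s=1$ with $s=0$, and then using~\eqref{eq:legendre} and the convexity of $b$, we get
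\[
\E(X-\ell)^+\ge\E(\Po(b(1))-\ell)^+\ge q\,b(1)-\psi(q)\ge b(q)-\psi(q).
\]
Together with~\eqref{eq:elim}, this proves~\eqref{eq:lowerstep}. \qed

\subsection{The upper bound}

The \emph{blow-up} $\lambda^N$ has $N$ copies of each bucket. Keys of type $e$ have total weight $N\lambda(e)$, and each picks an independent uniform copy of every $v\in e$. Part~(b) follows from the next two lemmas.

\begin{lemma}\label{lem:blowup}
For fixed $\lambda$ and $N\to\infty$, we have $\E\df(H_{\lambda^N})\le N\max\Phi_\lambda+o(N)$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:upperstep}
\E\df(H_{\lambda^N})\le\max_{0\le s\le1}\bigl[\E\df(H_{(\lambda_s)^N})-N\psi(s)\bigr]+o(N),
\end{equation}
with an error depending only on $\ell$, $D$ and an upper bound for the total weight of $\lambda$. We can then iterate over the buckets of $V$.

Consider a Poisson stream of keys. Its intensity per unit time is that of the keys at one copy of $v$, with that copy deleted from their sets. Let $Z_j(y)$ be the deficiency when the keys at the first $j$ copies of $v$ are removed from $H_{\lambda^N}$ and the stream up to time $y$ is added. By supermodularity, the jump rate of $Z_j$ never decreases in time. So $g_j(y)=\E Z_j(y)$ is convex, with slope in $[0,D]$. By~\eqref{eq:elim},
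\begin{equation}\label{eq:gj}
g_j(y)-g_{j+1}(y)=\E\bigl(Z_{j+1}(y+1)-Z_{j+1}(y)-\ell\bigr)^+\in[0,D].
\end{equation}
Put $M_j=\max_{0\le s\le1}[g_j(js)-j\psi(s)]$. Then~\eqref{eq:upperstep} says that $M_0\le M_N+o(N)$. By~\eqref{eq:gj} we always have $M_j\le M_{j+1}+D+\ell$. It remains to prove $M_j\le M_{j+1}+o(1)$ uniformly for $N^{3/4}\le j<N$.

Let $s$ attain $M_j$, and write $y=js$, $\beta=\psi'(s)$, $g=g_{j+1}$ and $Z=Z_{j+1}$. The slope of $g_j$ is at most $D$, so $\beta\le D$ and $s$ is bounded away from $1$. Maximality and~\eqref{eq:gj} give
\[
g(js')-g(y)\le j\bigl(\psi(s')-\psi(s)\bigr)+D\qquad(0\le s'\le1).
\]
Let $h=N^{2/3}$, so that $h/j=o(1)$. Taking $s'=s\pm h/j$, and using the convexity of $g$ for the minus sign, we obtain
\begin{equation}\label{eq:slopes}
g(y+h)-g(y)\le h(\beta+o(1)),\qquad g'(y)\ge\beta-o(1).
\end{equation}
(If $s<h/j$, then $\beta=o(1)$ and the second inequality is trivial.)

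Let $\rho$ be the jump rate of $Z$ at time $y+1$. Then $(h-1)\rho$ is at most the conditional expectation of $Z(y+h)-Z(y+1)$ given the keys present at time $y+1$. By~\eqref{eq:slopes} this conditional expectation has mean at most $h(\beta+o(1))$, and by Fact~\ref{fact:conc} it has variance $O(N)=o(h^2)$. So there is a $\beta'=\beta+o(1)$ such that, with probability $1-o(1)$, the jump rate is at most $\beta'$ throughout $[y,y+1]$.

As long as the rate is at most $\beta'$, the jumps can be embedded in a Poisson process of rate $\beta'$. Also, $X=Z(y+1)-Z(y)$ is at most the number of arrivals in $[y,y+1]$, so it has bounded second moment. Hence, by~\eqref{eq:legendre} and~\eqref{eq:slopes},
\[
\E(X-\ell)^+\le\E(\Po(\beta)-\ell)^++o(1)=s\beta-\psi(s)+o(1)\le g(y+s)-g(y)-\psi(s)+o(1).
\]
Now~\eqref{eq:gj} gives $M_j\le g((j+1)s)-(j+1)\psi(s)+o(1)\le M_{j+1}+o(1)$.
\end{proof}

\begin{lemma}\label{lem:compare}
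For each $\ve>0$ there is a $\delta>0$ such that $|\E\df(H_\lambda)-N^{-1}\E\df(H_{\lambda^N})|\le\ve m$ for all $N$ and all $(D,\delta)$-bounded intensities $\lambda$ on nonempty sets.
\end{lemma}

\begin{proof}
Grow a random hypertree from a root bucket of type $v$ as follows. A bucket of type $u$ has $\Po(\lambda(e))$ child keys for each $e\ni u$, and each of these has new buckets with the types in $e-u$. Breadth-first search from $v$ in $H_\lambda$ can be coupled with this tree until a type is repeated. If $r$ buckets are known, expanding the next one causes a repetition with probability at most $r\delta$. The size of the tree up to any fixed depth has bounded second moment. So up to that depth the coupling fails with probability $O(\delta)$. The blow-up is also $(D,\delta)$-bounded, and it yields the same tree once types are forgotten.

Suppose the lemma fails for sequences $\lambda_i$ and $N_i$ with $\delta_i\to0$. Represent a hypergraph by the bipartite graph that joins each key to $\ell$ slots for each of its buckets. The deficiency is the number of keys minus the size of a maximum matching. For each $i$ and each of the two models, take a disjoint union of many independent samples. By the law of large numbers, we get two deterministic graphs in which the matching size, the number of keys and the neighborhood counts up to radius $i$, all taken per bucket, are within $1/i$ of their expectations.

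Both models have the same expected number of keys per bucket, which is at most $D$. Each key has between $1$ and $K$ buckets, and bucket degrees are dominated by $\Po(D)$. So the neighborhood distributions are tight, and those of the keys are determined by those of the buckets. By the coupling, the two sequences of graphs have the same local weak limit along a subsequence. This contradicts Fact~\ref{fact:local}.
\end{proof}

\section{Comparison of rank and matching}\label{app:rank}

We prove Proposition~\ref{prop:rank}, and may assume $K\ge2$. Let $B$ be a collection of rows, and let $\nu(B)=|B|-\df(B)$ be its matching number. Then $\nul-\df=\nu-\rank$, and adding a row changes this quantity by at most $1$.

Call $v$ \emph{frozen} if the unit vector $\mathbf e_v$ lies in $\spn B$. For frozen $v$, let $P(v)$ be the set of rows whose removal would unfreeze $v$. For other $v$, let $P(v)=\emptyset$. A set $e\subseteq V$ is \emph{bad} for $B$ if
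\begin{itemize}
\item[(i)] some vector in $\spn B$ is supported in $e$ and is nonzero at an unfrozen bucket, or
\item[(ii)] $P(u)\cap P(v)\ne\emptyset$ for two distinct $u,v\in e$.
\end{itemize}
Sets of size one are never bad.

\begin{lemma}\label{lem:bad}
The difference $\nu(B)-\rank(B)$ is at most the number of rows $a\in B$ whose support is bad for $B-a$.
\end{lemma}

\begin{proof}
Let $R$ be the set of rows that lie in a circuit, and let $S=\{v:\mathbf e_v\in\spn R\}$. Then $\rank(B)=|B\setminus R|+\rank(R)\ge|B\setminus R|+|S|$. A matching uses at most $|S|$ rows supported in $S$. So it suffices to show that if $a\in R$ has a support $e$ that is not bad for $B-a$, then $e\subseteq S$.

Since $a\in\spn(B-a)$ and (i) fails, every $v\in e$ is frozen in $B-a$. Write $\mathbf e_v=\sum_{b\in B-a}c_{v,b}\,b$. Let $b\notin R$. As $b$ is in no dependency, $c_{v,b}\ne0$ holds exactly when $b\in P(v)$, where $P$ refers to $B-a$. As (ii) fails, this happens for at most one $v\in e$. If it happened for exactly one, $b$ would have a nonzero coefficient in the dependency
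\[
a-\sum_{v\in e}a(v)\sum_{b'\in B-a}c_{v,b'}\,b'=0,
\]
which is impossible. Hence the expansions use only rows of $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Let $1/\theta=\lceil\delta^{-1/(3K+1)}\rceil$. We may assume $\theta\le1/4$, since the expected number of rows is at most $Dm$. During the time interval $[0,1]$, let rows arrive with intensity $\lambda$. In addition let each unit vector $\mathbf e_v$, called a \emph{pin} at $v$, arrive at rate $\theta$. Let $B_s$ be the collection at time $s$, and choose $s$ uniformly in $[1-2\theta,1-\theta]$. In expectation, $B_s$ differs from $H_\lambda$ in at most $(2D+1)\theta m$ rows. By Lemma~\ref{lem:bad} and the Mecke formula, it remains to bound the expected $\lambda$-weight of the sets that are bad for $B_s$. Let $f_v(s)$ be the probability that $v$ is frozen at a given time $s$.

\emph{Sets of type (i).} For unfrozen $v$, call $Q\subseteq V-v$ a \emph{witness} if $|Q|<K$ and pinning all of $Q$ would freeze $v$. Witnesses are nonempty. A set $e$ of type~(i) contains an unfrozen $v$ for which $e-v$ is a witness. Call an unfrozen $v$ \emph{fragile} if it has $J=(2\theta^{-3})^K$ disjoint witnesses.

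In the next $\theta^2$ time units, each bucket is pinned independently with probability at least $\theta^3/2$. So a fragile $v$ freezes in that time with probability at least $1/2$, and
\[
\Pr[v\text{ is fragile}]\le2\E\bigl[f_v(s+\theta^2)-f_v(s)\bigr]\le2\theta .
\]
If an unfrozen $v$ is not fragile, the union of a maximal disjoint family of witnesses has at most $KJ$ buckets and meets every witness. So the sets of type~(i) have expected weight at most $m(2D\theta+KJ\delta)$.

\emph{Sets of type (ii).} At a given time $s$, the Mecke formula gives $\E|P(v)|=sf_v'(s)$. After averaging over $s$ we have $\E|P(v)|\le1/\theta$. Thus $|P(v)|>M:=\theta^{-2}$ has probability at most $\theta$. If $|P(v)|\le M$, let $Y_v$ count the buckets $u\neq v$ with $P(u)\cap P(v)\ne\emptyset$. Otherwise let $Y_v=0$.

Give $v$ the potential $M+1$ while it is unfrozen, and $\min(|P(v)|,M+1)$ afterwards. The potential never increases, because $P(v)$ only shrinks once $v$ is frozen. If $b\in P(u)\cap P(v)$, then $\spn(B_s-b+\mathbf e_u)=\spn B_s$, so a new pin at $u$ removes $b$ from $P(v)$. The potential therefore drops at rate at least $\theta Y_v$. It follows that $\E Y_v\le(M+1)\theta^{-2}\le2\theta^{-4}$. So the sets of type~(ii) have expected weight at most $m(D\theta+2\delta\theta^{-4})$.

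Altogether, $\E[\nu(H_\lambda)-\rank(H_\lambda)]=O\bigl(m(\theta+\delta\theta^{-3K})\bigr)=O(m\delta^{1/(3K+1)})$.
\end{proof}

\section{Circuits below the threshold}\label{app:exact}

We prove Proposition~\ref{prop:exact} for both matroids at once. Let $\zeta$ denote the nullity, either $\df$ or $\nul$. Write $H^+=H_\lambda$, and obtain $H$ by deleting each key of $H^+$ independently with probability $\eta$. We may assume that $\delta$ is smaller than any given constant, since otherwise the bounds hold for large $C$. The restriction of $\lambda$ to a set $U$ of buckets is $(D,\delta)$-bounded and again has $\Phi\le0$. So Propositions~\ref{prop:formula} and~\ref{prop:rank} give
\begin{equation}\label{eq:hereditary}
\E\zeta(H^+[U])\le\ve(\delta)\,|U|\quad\text{for all }U\subseteq V,\qquad\text{where }\ve(\delta)\to0\text{ as }\delta\to0 .
\end{equation}

For a set $F$ of keys, let $V(F)$ be the set of buckets it covers. A \emph{cluster} is a connected set $F$ in which every bucket of $V(F)$ lies in at least $\ell+1$ keys. Every circuit is a cluster. Indeed, different components do not interact, and keys at a bucket of degree at most $\ell$ can be added to an independent set that avoids this bucket. A \emph{cycle} of length $i\ge2$ consists of distinct keys $x_1,\dots,x_i$ and distinct buckets $v_1,\dots,v_i$ with $v_h,v_{h+1}\in A_{x_h}$, indices taken modulo $i$.

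\subsection{Small circuits}

An \emph{exploration} of a connected set $F$ from $o\in V(F)$ processes buckets in their order of discovery, starting with $o$. At the current bucket it lists, in any order, the keys of $F$ that contain this bucket and are not yet listed. The new buckets of a listed key are discovered in a fixed order. A key is \emph{closing} if, when listed, it contains a known bucket other than the current one. Put $\Gamma=3^{K+1}KD$.

\begin{lemma}\label{lem:count}
Let $j\ge0$, and consider the connected sets of $t$ keys in $H^+$ that cover $o$.

\textup{(a)} The expected number that have an exploration from $o$ with at least $j$ closing keys is at most $\Gamma^t(Kt\delta)^j$. In particular, the expected number of all these sets is at most $\Gamma^t$.

\textup{(b)} The expected number that contain $j$ key-disjoint cycles is at most $\Gamma^t\delta^j$.
\end{lemma}

\begin{proof}
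For (a), mark $j$ closing keys. Record the exploration as a word in the letters ``next bucket'', ``key'' and ``marked key''. Padding with the first letter shows that there are at most $3^{(K+1)t}$ words. The word and the earlier keys determine the current bucket. In the Mecke formula, an unmarked key therefore contributes a factor of at most $D$, and a marked key at most $Kt\delta$.

For (b), fix the $j$ cycles. When a key of one of them is about to be listed, list that whole cycle in cyclic order, using the third letter for all its keys but the first. The first key contributes at most $D$. Each intermediate key meets its predecessor and contributes at most $KD$. The last key contains a bucket of its predecessor and a different bucket of the first key, so it contributes at most $K^2\delta$. A cycle of length $i$ thus contributes at most $(KD)^i\delta$.
\end{proof}

\begin{lemma}\label{lem:small}
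There is a constant $\sigma>0$ with the following properties. The expected number of placement circuits in $H^+$ with at most $\sigma/\delta$ keys is $O(m\delta^{k\ell})$. The expected number of linear circuits with between $3$ and $\sigma/\delta$ keys is $O(m\delta^2)$.
\end{lemma}

\begin{proof}
Consider an exploration of a circuit with $t$ keys, $j$ of them closing. Each of the other keys discovers at least $k-1$ buckets.

A placement circuit on $s\ge k$ buckets has $t=\ell s+1$ keys. Since $\ell(k-1)\ge2$,
\[
j\ge\ell s+1-\frac{s-1}{k-1}\ge\max(k\ell,\,t/2).
\]

In a linear circuit we have $k\ge3$, and every discovered bucket occurs again in a later key. A non-closing key contains one known bucket, and a closing key at most $K$. So $2(t-j)\le(t-j)+Kj$, that is, $j\ge t/(K+1)$.

We claim that a linear circuit with $t\ge3$ has an exploration with $j\ge2$. In any exploration the last key $z$ is closing. If it is the only one, the other keys form a hypertree with at least two keys. This hypertree has two leaf keys, each with at least two buckets that lie in no other key of the hypertree. These buckets must lie in $A_z$. So both leaf keys are closing in an exploration that starts with $z$.

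Let $a=k\ell$ for placements and $a=2$ in the linear case. By Lemma~\ref{lem:count}(a), if $K\sigma<1$ the expectation is at most
\[
m\sum_{t\le\sigma/\delta}\Gamma^t(Kt\delta)^{\max(a,\,t/(K+1))}.
\]
The terms with $t\le2a(K+1)$ sum to $O(\delta^a)$. Each remaining term is at most $(Kt\delta)^a\,\Gamma^t(K\sigma)^{t/(2K+2)}$. For small $\sigma$ these also sum to $O(\delta^a)$.
\end{proof}

\subsection{The structure of large clusters}

Call a cluster with $t$ keys \emph{$r$-tame} if $t\ge2^r$ and it contains at most $2^{-r}t$ key-disjoint cycles. Put $\xi_r=7K(r+1)^22^{-r}$, which tends to $0$ as $r\to\infty$. A tame cluster has a small connected skeleton.

\begin{lemma}\label{lem:skeleton}
Let $F$ be an $r$-tame cluster with $t$ keys, let $o\in V(F)$, and let $X\subseteq F$ with $|X|\le2^{-r}t$. There is a connected set $T$ with $X\subseteq T\subseteq F$, $o\in V(T)$ and $|T|\le\xi_rt$, such that for every $x\in F$ and $v\in A_x$, some path with at most $r$ keys in $F-x$ joins $v$ to $V(T)$.
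\end{lemma}

\begin{proof}
Take a maximal family of key-disjoint cycles of length at most $2r$, and let $Y$ be the set of buckets covered by their keys. Then $|Y|\le2rK2^{-r}t$, and every cycle of length at most $2r$ passes through a bucket of $Y$.

For $v\in A_x$, let $B(v,x)$ be the set of buckets reachable from $v$ with at most $r$ keys of $F-x$. We claim that $B(v,x)$ meets $Y$ or has at least $2^r$ elements. Suppose it misses $Y$. In the incidence graph of $F$, consider the non-backtracking walks with $2r$ steps from $v$ whose first step does not go to $x$. There are at least $(\ell(k-1))^r\ge2^r$ of them. A first visit to $x$, or two walks with the same end, would give a cycle of length at most $2r$ with all its buckets in $B(v,x)$. So the walks avoid $x$ and have distinct ends, which proves the claim.

Select each bucket of $V(F)$ with probability $r2^{-r}$. A set of size at least $2^r$ is missed with probability at most $2^{-r}$. There are at most $Kt$ buckets and at most $Kt$ pairs $(v,x)$. Adding one bucket for each large set that is missed, we see that some set of at most $K(r+1)2^{-r}t$ buckets meets every $B(v,x)$ of size at least $2^r$.

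Add to this set the bucket $o$, the set $Y$, and one bucket of each key in $X$. The result $Z$ meets every $B(v,x)$, and $|Z|\le3K(r+1)2^{-r}t$. Every bucket of the connected hypergraph $F$ is within distance $r$ of $Z$. Hence $Z$ can be connected by $|Z|-1$ paths of at most $2r+1$ keys each. Let $T$ consist of these paths, the keys of $X$, and one key at $o$.
\end{proof}

Call a key of a cluster $F$ \emph{$\tau$-light} if it contains a bucket $v$ with $w(v,V(F))<\tau$.

\begin{lemma}\label{lem:light}
For each $r\ge1$ there is a $\tau>0$ such that the following holds for all $o$ and $t$ with probability at least $1-e^{-t}$. Every $r$-tame cluster of $t$ keys in $H^+$ that covers $o$ has at most $2\xi_rt$ keys that are $\tau$-light.
\end{lemma}

\begin{proof}
Suppose $F$ has more, and take $T$ from Lemma~\ref{lem:skeleton} with $X=\emptyset$. At least $\xi_rt$ light keys lie outside $T$. For each such key $x$, fix a bucket $v_x\in A_x$ with $w(v_x,V(F))<\tau$ and a second bucket $u_x\in A_x$. Fix paths in $F-x$ from both buckets to $V(T)$, with at most $2r$ keys in total.

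Select each of these light keys with probability $1/(4r)$, and keep a selected key if no key on its paths is selected. Each is kept with probability at least $1/(8r)$. So there is a set $X$ of $j=\lceil\xi_rt/(8r)\rceil$ light keys outside $T$ whose paths avoid $X$. Let $F'$ be the component of $F-X$ that contains $T$. It covers $o$, and it covers $u_x$ and $v_x$ for every $x\in X$.

Thus each key of $X$ contains two buckets of $V(F')$, one of which satisfies $w(v,V(F'))<\tau$. Given $F'$, the sets with this property have total weight at most $Kt\tau$. By the Mecke formula and Lemma~\ref{lem:count}(a), the expected number of such pairs $(F',X)$ is at most
\[
2\Gamma^t\,\frac{(Kt\tau)^j}{j!}\le2\Gamma^t\Bigl(\frac{8eKr\tau}{\xi_r}\Bigr)^j .
\]
This is at most $e^{-t}$ if $\tau$ is small enough.
\end{proof}

\subsection{Large circuits}

\begin{lemma}\label{lem:matroid}
A matroid of nullity $d$ has at most $\binom{t+d}{t}$ circuits of size $t$.
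\end{lemma}

\begin{proof}
This is clear if $t=1$ or $d=0$. Otherwise pick an element $x$ of a circuit of size $t$. The circuits that avoid $x$ are circuits of the deletion of $x$, which has nullity $d-1$. Those that contain $x$ give circuits of size $t-1$ in the contraction, which has nullity $d$. The bound follows by induction and Pascal's rule.
\end{proof}

\begin{lemma}\label{lem:large}
There is a constant $\gamma>0$ such that for small $\delta$, all $o\in V$ and all $t>\sigma/\delta$, the probability that $H$ has a circuit of $t$ keys covering $o$ is $O(e^{-\gamma t})$.
\end{lemma}

\begin{proof}
We show that with probability $1-O(e^{-\gamma t})$, the hypergraph $H^+$ has at most $e^{\eta t/2}$ such circuits. This suffices, because each survives in $H$ with probability $(1-\eta)^t\le e^{-\eta t}$.

\emph{Constants.} First choose $r$ so large that $\xi=\xi_r$ satisfies, for all $t$,
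\begin{equation}\label{eq:xi}
(2^{K+1}\Gamma)^{2\xi t}\binom{t+\lfloor3\xi t\rfloor}{t}\le e^{\eta t/2}.
\end{equation}
Next choose $r_1\ge r$ with $2\xi_{r_1}\le2^{-r-1}$, and let $\tau$ be given by Lemma~\ref{lem:light} for $r_1$. Put
\[
L=8K^2D/\tau,\qquad\gamma_1=\xi^2/(8DL+4\xi).
\]
Then choose $r_2\ge r_1$ with $\xi_{r_2}\le\xi$ and $(2^K\Gamma)^{\xi_{r_2}}\le e^{\gamma_1/2}$, and put $p=2^{-r_2}/(4K)$. Finally take $\delta$ small in terms of all these constants. In particular $t\ge2^{r_2}$, and $\ve(\delta)L\le\xi/2$ in~\eqref{eq:hereditary}.

\emph{Containers.} A \emph{seed} is a pair $(T,Z)$, where $T\subseteq H^+$ is connected and covers $o$, and $Z\subseteq V(T)$. By Lemma~\ref{lem:count}(a), the expected number of seeds with $|T|\le y$ is at most $2(2^K\Gamma)^y$. Define
\[
U(Z)=\{v\in V:\ w(v,Z)\ge p\tau/2\}.
\]
A \emph{container} is a set $U(Z)$ of size at most $Lt$ that comes from a seed with $|T|\le\xi_{r_2}t$. Each of the following four statements fails with probability exponentially small in $t$.
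\begin{enumerate}
\item \emph{Every cluster of $t$ keys covering $o$ is $r_2$-tame, and hence also $r_1$-tame and $r$-tame.} By Lemma~\ref{lem:count}(b), this fails with probability at most $\Gamma^t\delta^{2^{-r_2}t}\le e^{-t}$.
\item \emph{Every $r_1$-tame cluster of $t$ keys covering $o$ has at most $2^{-r-1}t$ keys that are $\tau$-light.} This is Lemma~\ref{lem:light}.
\item \emph{There are at most $(2^{K+1}\Gamma)^{\xi t}$ seeds with $|T|\le\xi t$.} By Markov's inequality, this fails with probability at most $2^{1-\xi t}$.
\item \emph{Every container $U$ has $\zeta(H^+[U])\le2\xi t$.} For a fixed $U$ with $|U|\le Lt$, \eqref{eq:hereditary} and Fact~\ref{fact:conc} give $\Pr[\zeta(H^+[U])>\xi t]\le2e^{-\gamma_1t}$. The keys of a seed add at most $\xi t$ to the nullity. By the Mecke formula, the expected number of seeds whose container violates the statement is at most $2(2^K\Gamma)^{\xi_{r_2}t}\cdot2e^{-\gamma_1t}\le4e^{-\gamma_1t/2}$.
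\end{enumerate}

\emph{Covering a circuit.} Assume that all four statements hold, and let $F$ be a circuit of $t$ keys covering $o$. Form $Z$ by selecting each bucket of $V(F)$ with probability $p$. If $w(v,V(F))\ge\tau$, then $w(v,Z)$ has mean at least $p\tau$ and variance at most $\delta$ times its mean. By Chebyshev's inequality, $v\notin U(Z)$ has probability at most $4\delta/(p\tau)$.

By Markov's inequality, we can therefore fix $Z$ such that $|Z|\le4pKt=2^{-r_2}t$, and at most $16K\delta t/(p\tau)\le2^{-r-1}t$ of the non-light keys of $F$ are not contained in $U=U(Z)$. Since $\sum_vw(v,Z)\le KD|Z|$, we have $|U|\le2KD|Z|/(p\tau)\le Lt$. Apply Lemma~\ref{lem:skeleton} with parameter $r_2$, taking one key at each bucket of $Z$. This produces a seed, so $U$ is a container.

By statement~2, at most $2^{-r}t$ keys of $F$ are not contained in $U$. Apply Lemma~\ref{lem:skeleton} again, with parameter $r$, to these keys. We get a connected set $T$ that covers $o$, with $|T|\le\xi t$ and
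\[
F\subseteq T\cup H^+[U].
\]
By statement~4, the right side has nullity at most $3\xi t$. By statement~3, there are at most $(2^{K+1}\Gamma)^{2\xi t}$ possible pairs $(T,U)$. Lemma~\ref{lem:matroid} and~\eqref{eq:xi} now bound the number of circuits $F$ by $e^{\eta t/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Call a circuit large if it has more than $\sigma/\delta$ keys. Summing Lemma~\ref{lem:large} over $t$, a given bucket is covered by a large circuit of $H$ with probability $O(e^{-\gamma\sigma/\delta})$. A union bound over the buckets and Lemma~\ref{lem:small} prove part~(b).

For part~(a), delete one key from each small circuit and all keys of large circuits. What remains can be placed. By Lemma~\ref{lem:small}, the first step deletes $O(m\delta^{k\ell})$ keys in expectation. Bucket degrees have bounded second moment, so by the Cauchy--Schwarz inequality the second step deletes $O(me^{-\gamma\sigma/(2\delta)})=O(m\delta^{k\ell})$ keys in expectation.
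\end{proof}

\end{document}
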